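\documentclass[10pt,oneside,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,titlesec,hyperref}
\setlist{noitemsep}
\titleformat*{\section}{\normalsize\bfseries}
\titleformat*{\subsection}{\normalsize\bfseries}
\titlelabel{\thetitle.\hspace{0.5em}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmi}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{convention}[thm]{Convention}
\newtheorem{question}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sm}{\smallsetminus}

\title{\normalsize\bf GRAPH BRAID GROUPS AND HYPERBOLIC 3--MANIFOLDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent We determine which hyperbolic graph braid groups are $3$--manifold groups, answering a question of Genevois. The only obstructions are $K_{3,5}$ for two particles and $K_{2,6}$ for three. We also determine, for all graphs and all numbers of particles, when a graph braid group is the fundamental group of a finite-volume hyperbolic manifold of dimension at least three. This happens in exactly seven cases: three particles on $K_4$, and two particles on six of the seven graphs in the Petersen family. Both classifications rest on Berlyne's graph of groups decompositions.

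\section{Introduction}

Let $\Gamma$ be a finite connected graph and let $n\geq 2$. The \emph{graph braid group} $B_n(\Gamma)$ is the fundamental group of the space of $n$--element subsets of $\Gamma$. Abrams \cite{Abrams} and \'Swi\k{a}tkowski \cite{Swiatkowski} showed that this space has the homotopy type of a compact non-positively curved cube complex. These complexes are usually far from being manifolds, but there are exceptions. Abrams found that $B_2(K_5)$ and $B_2(K_{3,3})$ are closed surface groups, and Ko and Park found that $B_3(K_{2,4})$ is another \cite{KoPark}.

Genevois classified the graph braid groups that are Gromov hyperbolic and asked when they are $3$--manifold groups \cite{Genevois}. The free ones are known by work of Appiah et al.\ \cite{Appiah} and of An and Oh \cite{AnOh}. Beyond free and surface groups, the best result we know of is due to Jain and Vo \cite{JainVo}. They show that $B_3(K_{2,5})$ is a $3$--manifold group and that $B_3(K_{2,m})$ is not quasi-isometric to one for $m\geq 7$. This does not cover $m=6$ or the groups on two particles. We answer the question in full.

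\begin{thmi}[Theorem \ref{thm:hyp}]\label{thmi:hyp}
Suppose $B_n(\Gamma)$ is hyperbolic. The following are equivalent.
\begin{enumerate}
\item $B_n(\Gamma)$ is the fundamental group of a compact $3$--manifold.
\item $B_n(\Gamma)$ is quasi-isometric to the fundamental group of a compact $3$--manifold.
\item The Gromov boundary of $B_n(\Gamma)$ embeds in $S^2$.
\item Either $n=2$ and $\Gamma$ contains no subdivision of $K_{3,5}$, or $n=3$ and $\Gamma$ contains no subgraph homeomorphic to $K_{2,6}$, or $n\geq4$.
\end{enumerate}
\end{thmi}

We then drop the assumption that the group is Gromov hyperbolic. Our second theorem shows that graph braid groups include fundamental groups of cusped hyperbolic $3$--manifolds, and lists every instance. Recall that the \emph{Petersen family} consists of the seven graphs obtained from $K_6$ by exchanging triangles and tripods. One of them is $K_{4,4}$ with an edge removed. We write $\mathcal P$ for the set of the other six; see Definition \ref{def:P}.

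\begin{thmi}[Theorem \ref{thm:lattice}]\label{thmi:lattice}
The group $B_n(\Gamma)$ is the fundamental group of a complete finite-volume hyperbolic manifold of dimension $d\geq3$ if and only if $d=3$ and, up to homeomorphism, either $n=2$ and $\Gamma\in\mathcal P$, or $n=3$ and $\Gamma=K_4$.
\end{thmi}

The same six graphs occur in work of Melikhov, as the $1$--skeleta of the $4$--dimensional cell complexes in which every cell has a complementary cell \cite{Melikhov}. The combinatorics of pairs of disjoint cycles in Lemma \ref{lem:sphere} is closely related to his, although we do not use his results.

Along the way we show that the three surfaces above are the only closed aspherical examples. The narrower question of when the cube complex itself is a manifold is studied in \cite{Abrams,MurrayWilcher}.

\begin{thmi}[Theorem \ref{thm:closed}]\label{thmi:closed}
The group $B_n(\Gamma)$ is the fundamental group of a closed aspherical manifold of dimension at least $2$ if and only if, up to homeomorphism, $(n,\Gamma)$ is $(2,K_5)$, $(2,K_{3,3})$, or $(3,K_{2,4})$.
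\end{thmi}

Our main tool is an idea of Berlyne \cite{Berlyne}. Cutting Abrams' complex along the hyperplanes labeled by an edge of $\Gamma$ splits $B_n(\Gamma)$ as a graph of groups, whose edge groups can be read off from the complement of that edge. We use this in two directions. If $B_n(\Gamma)$ is hyperbolic, then many edge groups are trivial, and deleting the corresponding edges removes only free factors. This leads to a short list of groups that need to be examined (Theorem \ref{thm:structure}). If $B_n(\Gamma)$ is a lattice, then no edge group at a non-separating edge can be cyclic. This gives inequalities on the valences of $\Gamma$ which, together with the Euler characteristic and the absence of $\Z\times F_2$, leave seven possibilities.

It remains to decide the individual cases. As in \cite{JainVo}, the positive results come from thickening a $2$--complex and the negative ones from non-planarity at infinity. The latter is needed because $B_2(K_{3,5})$ and $B_3(K_{2,6})$ have negative Euler characteristic, as $3$--manifold groups may. We do not classify all non-hyperbolic graph braid groups that are $3$--manifold groups; see Section \ref{sec:questions}.

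\vspace{3mm}
\noindent\textbf{Outline of the paper.} Section \ref{sec:background} collects the facts we need on graph braid groups and $3$--manifolds. In Section \ref{sec:decomp} we decompose the hyperbolic graph braid groups, and in Section \ref{sec:examples} we construct the $3$--manifolds. Theorems \ref{thmi:hyp}, \ref{thmi:closed}, and \ref{thmi:lattice} are proved in Sections \ref{sec:hyp}, \ref{sec:closed}, and \ref{sec:lattice}, respectively. Section \ref{sec:questions} lists some questions.

\section{Background}\label{sec:background}

\subsection{\textit{Graph braid groups}}

\begin{convention}
Graphs are finite and may have loops and multiple edges. The graph $\Gamma$ is connected and has at least one edge. We write $d(v)$ for the valence of $v$, and call $v$ \emph{essential} if $d(v)\geq3$. A \emph{tripod} is a graph homeomorphic to $K_{1,3}$. For an edge $e$, the graph $\Gamma\sm\mathring e$ is obtained by deleting the interior of $e$, and $\Gamma\sm e$ by deleting both endpoints and all edges incident to them. If $Z$ is a vertex or a cycle, then $\Gamma-Z$ is its topological complement, regarded as a graph by closing each open end with a vertex of valence $1$. Manifolds need not be orientable.
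\end{convention}

Abrams' cube complex $UC_n(\Gamma)$ has one cell for each set of $n$ pairwise disjoint closed cells of $\Gamma$. Each of its edges is \emph{labeled} by the edge of $\Gamma$ along which a particle moves. The complex is non-positively curved, and its fundamental group is $B_n(\Gamma)$ once $\Gamma$ is sufficiently subdivided \cite{Abrams}. For $n=2$ it is enough that $\Gamma$ be simple.

A subgraph of $\Gamma$ gives a locally convex subcomplex of $UC_n(\Gamma)$ \cite{Abrams,Genevois}. In particular, if $\Lambda_1,\Lambda_2$ are disjoint connected subgraphs of a subdivision of $\Gamma$ and $n_1+n_2\leq n$, then
\begin{equation}\label{eq:product}
B_{n_1}(\Lambda_1)\times B_{n_2}(\Lambda_2)\leq B_n(\Gamma).
\end{equation}
Here $B_1(\Lambda)=\pi_1(\Lambda)$. We also use a smaller model.

\begin{construction}[\cite{Swiatkowski}]
Let $W$ be a non-empty set of vertices containing all essential vertices, and call the components of the complement of $W$ \emph{arcs}. The cube complex $S_n(\Gamma,W)$ is defined as follows.
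\begin{itemize}
\item Its vertices are the pairs $(A;\tau)$, where $A\subseteq W$, $\tau$ is a multiset of arcs, and $|A|+|\tau|=n$.
\item Each half-edge at a vertex $v\in A$ gives an edge at $(A;\tau)$, which moves the particle at $v$ into the arc containing that half-edge.
\item Such edges at $(A;\tau)$ span a cube when they involve distinct vertices of $A$.
\end{itemize}
This complex is non-positively curved and is homotopy equivalent to the configuration space. \'Swi\k{a}tkowski takes $W$ to be the set of essential vertices, in which case we write $S_n(\Gamma)$. The proof is the same for larger $W$.
\end{construction}

Note that $S_n(\Gamma,W)$ has dimension at most $\min\{n,|W|\}$. Thus $B_n(\Gamma)$ is free if $\Gamma$ has at most one essential vertex. Counting cells gives Gal's formula \cite{Gal}:
\begin{equation}\label{eq:gal}
\sum_{n\geq0}\chi(B_n(\Gamma))\,t^n=(1-t)^{-|E(\Gamma)|}\prod_{v\in V(\Gamma)}\bigl(1-(d(v)-1)t\bigr).
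\end{equation}
With $r=|E(\Gamma)|-|V(\Gamma)|$, the coefficient of $t^2$ is
\begin{equation}\label{eq:chi2}
\chi(B_2(\Gamma))=\frac{r(r-1)}2-\sum_v\binom{d(v)-1}{2}.
\end{equation}

\begin{lem}\label{lem:small}
The braid groups of a segment are trivial, $B_2(K_{1,3})\cong\Z$, and $B_3(K_{1,3})\cong F_3$. If $\Gamma$ is not a segment, a circle, or a tripod, then $B_n(\Gamma)$ contains $F_2$ for all $n\geq2$.
\end{lem}

\begin{proof}
The first three groups are free, with ranks given by \eqref{eq:gal}. In the last case, a subdivision of $\Gamma$ has a subgraph homeomorphic to $K_{1,4}$, the letter ``Q'', or the letter ``H''. Their two-particle groups are free (for ``H'', see \cite{FarleySabalka}), of ranks $3$, $2$, and $2$ by \eqref{eq:chi2}.
\end{proof}

\begin{thm}[{\cite[Theorem 4.1]{Genevois}}]\label{thm:genevois}
The group $B_n(\Gamma)$ is hyperbolic if and only if one of the following holds:
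\begin{itemize}
\item $n=2$ and $\Gamma$ has no two disjoint cycles;
\item $n=3$ and every cycle of $\Gamma$ contains every essential vertex;
\item $n\geq4$ and $\Gamma$ has at most one essential vertex.
\end{itemize}
\end{thm}

We will also need to locate abelian subgroups.

\begin{lem}\label{lem:flats}
Let $\Gamma$ be sufficiently subdivided and let $A\cong\Z^p$ be a free abelian subgroup of $B_n(\Gamma)$ of the largest possible rank. There are pairwise disjoint subgraphs $\Lambda_1,\dots,\Lambda_p$ and components $Z_i$ of $UC_{n_i}(\Lambda_i)$, with $\sum n_i\leq n$ and each $\pi_1(Z_i)$ infinite, such that $A$ is conjugate into $\pi_1(Z_1\times\dots\times Z_p)$. Any remaining particles are stationary.
\end{lem}

\begin{proof}
By the cubical flat torus theorem \cite{WiseWoodhouse}, $A$ acts cocompactly on a convex subcomplex $Q_1\times\dots\times Q_p$ of the universal cover of $UC_n(\Gamma)$, where each $Q_i$ is quasi-isometric to a line. Let $\Lambda_i$ be the union of the labels of the edges in the $Q_i$ direction. Adjacent sides of a square have disjoint labels, so the $\Lambda_i$ are disjoint. The product therefore projects into a subcomplex $Z_1\times\dots\times Z_p$ as in the statement, and $A$ preserves the lift of this subcomplex that contains it. Since $Q_i$ embeds in the universal cover of $Z_i$, the group $\pi_1(Z_i)$ is infinite.
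\end{proof}

\subsection{\textit{Graphs of groups}}

The following is the one-edge case of Berlyne's theorem.

\begin{thm}[{\cite[Theorem 3.5]{Berlyne}}]\label{thm:cut}
Let $\Gamma$ be sufficiently subdivided and let $e$ be an edge. Cutting along the hyperplanes labeled by $e$ expresses $UC_n(\Gamma)$ as a graph of spaces. The vertex spaces are the components of $UC_n(\Gamma\sm\mathring e)$ and the edge spaces are the components of $UC_{n-1}(\Gamma\sm e)$. The attaching maps add a particle at an endpoint of $e$, and they are $\pi_1$--injective.
\end{thm}

If $e$ is non-separating, then there is only one vertex space. In that case, $B_n(\Gamma)$ is an HNN extension over each of the edge groups.

\subsection{\textit{Three-manifolds}}

Let $X$ be a finite connected polygonal $2$--complex in which every vertex link is connected and has minimum valence at least $3$. Embed each link in $S^2$. The sides of polygons that meet along an edge then receive a cyclic order at each end of the edge. We call the embeddings \emph{compatible} if these two orders agree up to reversal for every edge.

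Given compatible embeddings, take a ball for each vertex and attach a $1$--handle for each edge so as to match the cyclic orders. This gives a handlebody $N\simeq X^{(1)}$. Let $\omega\in H^1(X^{(1)};\Z/2)$ be its orientation character. The polygons meet $\partial N$ in disjoint simple closed curves, and a $2$--handle can be attached along any of them on which $\omega$ vanishes. This proves the following standard criterion (cf.\ \cite{Neuwirth}).

\begin{lem}[Thickening]\label{lem:thicken}
If the embeddings are compatible and $\omega$ vanishes on the boundary of every polygon, then $X$ is a deformation retract of a compact $3$--manifold $M$.
\end{lem}

An automorphism of $X$ that respects the embeddings preserves $\omega$, and it extends to $M$ when $M$ exists.

By a \emph{cusped lattice} we mean the fundamental group of a non-compact, complete, finite-volume hyperbolic $3$--manifold. We use the following standard properties of such a group $G$; see \cite{AFW} for background.
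\begin{itemize}
\item[(L1)] $G$ contains $\Z^2$ but does not contain $\Z\times F_2$.
\item[(L2)] $\chi(G)=0$.
\item[(L3)] $G$ is not an HNN extension over a trivial or infinite cyclic group.
\end{itemize}
The last holds because the manifold contains no essential sphere, disc, annulus, or M\"obius band.

\begin{lem}\label{lem:geometrize}
Let $M$ be a compact aspherical $3$--manifold with $\partial M\neq\emptyset$ and $\chi(M)=0$. Suppose $\pi_1(M)$ contains $F_2$, and every $\Z^2$ subgroup has a finite-index subgroup conjugate into a boundary subgroup. Then $\pi_1(M)$ is a cusped lattice.
\end{lem}

\begin{proof}
Let $M'$ be the orientable cover of degree at most $2$. It is irreducible and its boundary consists of tori. A JSJ torus would contradict the hypothesis on $\Z^2$ subgroups. So would a Seifert fibration, since the base would be hyperbolic and we could take the immersed torus over a non-peripheral curve. By geometrization \cite[Section 1.7]{AFW}, the interior of $M'$ is hyperbolic of finite volume. By Mostow--Prasad rigidity, the torsion-free group $\pi_1(M)$ is also a lattice.
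\end{proof}

\section{Decomposing Hyperbolic Graph Braid Groups}\label{sec:decomp}

We begin with two ways of shrinking a graph that change its two-particle group only by a free factor.

\begin{lem}[Deleting edges]\label{lem:delete}
\leavevmode
\begin{enumerate}
\item Let $e$ be a non-separating edge of $\Gamma$ that is not a loop and meets every cycle. Then $B_2(\Gamma)\cong B_2(\Gamma\sm\mathring e)\ast F$ for a non-trivial free group $F$.
\item Let $\Gamma$ be obtained from a connected graph $\Gamma'$ by attaching a pendant edge at a vertex $v$ of valence $d\geq1$. Then $B_2(\Gamma)\cong B_2(\Gamma')\ast F_{d-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), subdivide every other edge twice, so that the graph is simple. Then $\Gamma\sm e$ is a non-empty forest. Theorem \ref{thm:cut} gives a graph of groups with one vertex, at least one edge, and trivial edge groups.

For (2), make $\Gamma'$ simple and cut along the pendant edge. The vertex spaces are $UC_2(\Gamma')$ and a copy of $\Gamma'$. The edge spaces are the components of the graph obtained from $\Gamma'$ by deleting $v$, and they embed disjointly in both vertex spaces. Collapsing the connecting cylinders leaves $UC_2(\Gamma')$ together with one new vertex, joined to it by $d$ edges.
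\end{proof}

For three particles, the part that survives is the following complex.

\begin{defn}\label{def:Y}
For $m\geq3$, the complex $Y_m$ has vertices $1,\dots,m$. For $i\neq j$ it has two edges $u_{ij}=u_{ji}^{-1}$ and $v_{ij}=v_{ji}^{-1}$ from $i$ to $j$. For each set $\{i,j,k\}$ of three vertices it has one hexagon, with boundary
\[u_{ij}\,v_{jk}\,u_{ki}\,v_{ij}\,u_{jk}\,v_{ki}.\]
Dividing each hexagon into six squares makes $Y_m$ a non-positively curved square complex.
\end{defn}

At the vertex $1$, the directions $u_{1i}$ and $v_{1j}$ span a corner exactly when $i\neq j$, and there are no other corners. The link is therefore the \emph{crown graph} $\mathrm{Cr}_{m-1}$, that is, $K_{m-1,m-1}$ with a perfect matching removed.

We can now describe all hyperbolic graph braid groups. For $n=3$ this is close to the structure theory in \cite{Appiah}; we include the argument because we need the complex $Y_m$.

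\begin{thm}\label{thm:structure}
Suppose $B_n(\Gamma)$ is hyperbolic and not free. Then $B_n(\Gamma)\cong B_n(\Lambda)\ast F$, where $F$ is a finitely generated free group, $\Gamma$ has a subgraph homeomorphic to $\Lambda$, and one of the following holds:
\begin{itemize}
\item $n=2$ and $\Lambda$ is $K_5$ or $K_{3,p}$ with $p\geq3$;
\item $n=3$ and $\Lambda=K_{2,m}$ with $m\geq4$, in which case $B_3(\Lambda)\cong\pi_1(Y_m)$.
\end{itemize}
Moreover, $F$ is non-trivial unless $\Gamma$ is homeomorphic to $\Lambda$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:genevois}, we have $n\leq3$.

Suppose $n=2$, so that $\Gamma$ has no two disjoint cycles. Note that a graph in which some vertex $v$ lies on every cycle has a free two-particle group. Indeed, after subdividing, Lemma \ref{lem:delete} lets us delete edges at $v$ until we reach a tree, and then prune the tree to a segment.

By Lemma \ref{lem:delete}(2), removing the pendant trees of $\Gamma$ splits off a free factor, which is non-trivial if there are any such trees. After suppressing vertices of valence $2$, we may assume all vertices are essential. A theorem of Lov\'asz \cite{Lovasz} says that such a graph with no two disjoint cycles is one of the following:
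\begin{itemize}
\item a graph in which some vertex lies on every cycle;
\item a wheel, possibly with multiple spokes;
\item $K_{3,p}$, possibly with extra edges joining vertices in the class of size three;
\item $K_5$.
\end{itemize}
In a wheel, every spoke meets every cycle. Lemma \ref{lem:delete}(1) removes all spokes but one, so the group is free. In the third case, every cycle uses two of the three special vertices and so meets every extra edge. We delete extra edges for as long as one of them is non-separating. If $p\leq2$, some vertex of the resulting graph lies on every cycle. If $p\geq 3$, the resulting graph is $K_{3,p}$. This proves the theorem for $n=2$.

Now suppose $n=3$, so that every cycle contains every essential vertex. The group is free if $\Gamma$ is a tree \cite{FarleySabalka}, has at most one essential vertex, or is a cycle with segments attached \cite{Appiah}. In the remaining case, $\Gamma$ has exactly two essential vertices $u,v$, joined by arcs $1,\dots,m$ with $m\geq3$, and all other arcs are pendant.

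The complex $S_3(\Gamma)$ is $2$--dimensional, and each square has exactly one corner of the form $(\emptyset;\tau)$. Thus $S_3(\Gamma)$ is obtained from a graph by attaching a cone on the link of each vertex $(\emptyset;\tau)$. This link has a vertex for each way of moving a particle to $u$ or to $v$, and an edge for each pair of such moves that can be made together. If $\tau$ consists of three distinct arcs from $u$ to $v$, then the link is a hexagon. Otherwise it is a forest: either one side has at most one vertex, or $\tau$ contains exactly two distinct arcs from $u$ to $v$ and the link is a path.

Up to homotopy, attaching a cone on a forest adds only a vertex and some edges. The cones on the hexagons form a copy of $Y_m$. Its vertex $i$ is $(\{u,v\};i)$, and its edges $u_{ij}$ and $v_{ij}$ pass through $(\{u\};ij)$ and $(\{v\};ij)$. Hence $B_3(\Gamma)\cong\pi_1(Y_m)\ast F$. The complex $Y_3$ collapses to a graph, so $m\geq4$.

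The rank of $F$ is $\chi(Y_m)-\chi(B_3(\Gamma))$. If there are no pendant arcs, then both terms equal $m(m-2)(m-7)/6$ by \eqref{eq:gal}, so $B_3(K_{2,m})\cong\pi_1(Y_m)$. If there is a pendant arc $a$, then the link of $(\emptyset;aa1)$ has an isolated vertex, namely the move from arc $1$ to the essential endpoint of $a$. The corresponding edge of $S_3(\Gamma)$ lies in no square. It is non-separating, since the particle can travel around a cycle of $\Gamma$. So $F$ is non-trivial.
\end{proof}

\subsection{\textit{Examples}}\label{sec:examples}

We now construct the $3$--manifolds. The first is due to Jain and Vo; we give a short proof for completeness.

\begin{prop}[\cite{JainVo}]\label{prop:K25}
The group $B_3(K_{2,5})$ is the fundamental group of a compact $3$--manifold.
\end{prop}

\begin{proof}
The links of $Y_5$ are copies of $\mathrm{Cr}_4$, the $1$--skeleton of a cube. This graph is trivalent and embeds uniquely in $S^2$. The embeddings are therefore compatible, and $\omega$ is preserved by the automorphism exchanging each $u_{ij}$ with $v_{ij}$. Modulo $2$, the boundary of a hexagon is the sum of the triangle $u_{ij}u_{jk}u_{ki}$ and its image under this automorphism. Thus Lemma \ref{lem:thicken} applies.
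\end{proof}

Next we turn to the Petersen family.

\begin{defn}\label{def:P}
The set $\mathcal P$ consists of $K_6$, $K_{3,3,1}$, the Petersen graph $P_{10}$, and the following three graphs.
\begin{itemize}
\item $P_7$ is obtained from $K_6$ by deleting the edges of a triangle and joining its vertices to a new vertex.
\item $P_8$ consists of a wheel with hub $h$ and rim $q_1q_2q_3q_4$, a vertex $m_1$ joined to $q_1,q_3$, a vertex $m_2$ joined to $q_2,q_4$, and a vertex $w$ joined to $h,m_1,m_2$.
\item $P_9$ consists of a triangle and a hexagon, with each vertex of the triangle joined to a different pair of opposite vertices of the hexagon.
\end{itemize}
\end{defn}

For any graph $\Gamma$, define the \emph{weight} of a vertex to be $x_v=d(v)-2$. The weight $x(C)$ of a cycle $C$ is the sum of the weights of its vertices. With $r=|E(\Gamma)|-|V(\Gamma)|$, we have
\begin{equation}\label{eq:weights}
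\sum_vx_v=2r,\qquad \chi(\Gamma-C)=x(C)-r,\qquad \chi(\Gamma\sm e)=x_u+x_v+1-r,
\end{equation}
where the last formula is for an edge $e=uv$ of a simple graph.

The graphs in $\mathcal P$ have the following weights.
\[
\begin{array}{c|cccccc}
\Gamma&K_6&P_7&K_{3,3,1}&P_8&P_9&P_{10}\\\hline
r&9&8&8&7&6&5\\
\text{weights}&3^6&3^3\,2^3\,1&4\,2^6&3\,2^4\,1^3&2^3\,1^6&1^{10}
\end{array}
\]
Here exponents denote multiplicities. Each of these graphs has three properties.
\begin{itemize}
\item[(P1)] Every cycle has weight at least $r$.
\item[(P2)] The neighbors of each vertex $v$ have total weight $x_v(r-x_v-1)$.
\item[(P3)] For each edge $e$, the graph $\Gamma\sm e$ is connected and planar, and contains a cycle.
\end{itemize}
All of this except planarity is read off from the definitions. For planarity, note that $\pi_1(\Gamma\sm e)$ has rank $r-x_u-x_v$. A graph of rank at most $3$ is planar, as is a graph of rank $4$ containing a triangle. This covers every case except the edges at the trivalent vertex of $P_7$ and the edges $wm_i$ of $P_8$. In those cases, $\Gamma\sm e$ is homeomorphic to $K_5$ with an edge removed.

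Summing (P2) over all vertices gives $\sum x_v(x_v+2)=\sum x_v(r-x_v-1)$, that is,
\begin{equation}\label{eq:squares}
\sum_vx_v^2=r^2-3r.
\end{equation}
By \eqref{eq:chi2}, this equation is equivalent to $\chi(B_2(\Gamma))=0$.

Let $C$ be a cycle of weight $r$. It has no chord, by (P1). By \eqref{eq:weights} its complement contains a cycle $C'$, and by (P1) this cycle has weight $r$ and contains all the other vertices. Thus the pairs of disjoint cycles in $\Gamma$ are exactly these pairs $\{C,C'\}$.

\begin{lem}\label{lem:sphere}
Let $\Gamma\in\mathcal P$ and let $e=uv$ be an edge. Attaching a disc to each cycle of weight $r$ in $\Gamma\sm e$ produces a $2$--sphere.
\end{lem}

\begin{proof}
Embed $\Gamma\sm e$ in $S^2$. By \eqref{eq:weights}, there are $r+1-x_u-x_v$ faces. We add up the weights of the vertices along their boundary walks. Each vertex is counted as often as its valence in $\Gamma\sm e$, so by (P2) and \eqref{eq:squares} the total is
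\[
\sum_{z\in V(\Gamma)}x_z(x_z+2)-\sum_{z\in\{u,v\}}\bigl(x_z(x_z+2)+x_z(r-x_z-1)-x_z\bigr)=r(r+1-x_u-x_v).
\]
Each boundary walk contains a cycle. By (P1), each is therefore a cycle of weight exactly $r$.

Conversely, let $C$ be a cycle of weight $r$ in $\Gamma\sm e$. It has no chord, and the other vertices of $\Gamma\sm e$ span the non-empty path $C'\sm e$. This path lies on one side of $C$, so $C$ bounds exactly one face.
\end{proof}

\begin{prop}\label{prop:petersen}
For $\Gamma\in\mathcal P$, the complex $X=UC_2(\Gamma)$ is a spine of a compact $3$--manifold, and $B_2(\Gamma)$ is a cusped lattice.
\end{prop}

\begin{proof}
Each pair $\{C,C'\}$ of disjoint cycles gives a torus $C\times C'$ in $X$. Let $\widehat X$ be obtained by attaching a cone on each of these tori.

The tori containing a square $e\times f$ correspond to the cycles of weight $r$ in $\Gamma\sm e$ that contain $f$. By Lemma \ref{lem:sphere} there are exactly two. Likewise, the transverse link in $\widehat X$ of an edge $e\times z$ is the link of $z$ in the sphere of Lemma \ref{lem:sphere}, which is a circle. Hence the link in $\widehat X$ of each vertex $\{u,v\}$ of $X$ is a closed surface.

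This surface is connected. Indeed, the link of $\{u,v\}$ in $X$ is a complete bipartite graph with a matching removed, where the matching comes from the common neighbors of $u$ and $v$. We have just seen that its minimum valence is at least $2$, and any such graph is connected.

For a finite $3$--complex whose vertex links $L_p$ are closed surfaces, counting simplices gives
\[\chi(\widehat X)=\sum_p\bigl(1-\tfrac12\chi(L_p)\bigr).\]
Since $\chi(X)=0$, the left side is the number of tori. Each cone point contributes $1$ to the right side, and every other term is non-negative. So all the other links are spheres. Removing open neighborhoods of the cone points leaves a compact $3$--manifold $M$ with spine $X$, whose boundary components are the tori $C\times C'$.

By Lemma \ref{lem:flats}, every $\Z^2$ subgroup is carried by two disjoint subgraphs with one particle on each. Both subgraphs contain cycles, so they are $C$ and $C'$ for one of our pairs. Lemmas \ref{lem:small} and \ref{lem:geometrize} complete the proof.
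\end{proof}

Our last example is $B_3(K_4)$. Its cube complex is $3$--dimensional, so we first find a $2$--dimensional model. In what follows, $i,j,k,l$ denote the four vertices of $K_4$ in any order.

\begin{lem}\label{lem:octagons}
The complex $S_3(K_4)$ is homotopy equivalent to the following complex $O$. It has four vertices $\hat\imath$, six edges $a_{ij}=a_{ji}^{-1}$ from $\hat\imath$ to $\hat\jmath$, and one loop $\rho_{jkl}=\rho_{klj}=\rho_{jlk}^{-1}$ at each $\hat\imath$. For each edge $jk$ of $K_4$ it has one octagon, with boundary
\[\rho_{jkl}\,a_{ij}a_{jk}a_{kl}\;\rho_{ijk}\,a_{lj}a_{jk}a_{ki}.\]
\end{lem}

\begin{proof}
Give $(A;\tau)$ the height $|\tau|$. Up to homotopy, $S_3(K_4)$ is built by coning off descending links in order of height \cite{BestvinaBrady}. The descending link of $(A;\tau)$ is a flag complex, whose vertices are the half-edges of edges in $\tau$ at vertices outside $A$. Two of these are non-adjacent exactly when they lie at the same vertex, or on the same edge and that edge occurs once in $\tau$. The descending links are as follows.
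\begin{itemize}
\item In height $0$ we have the four configurations $\hat\imath=(\{j,k,l\};\emptyset)$.
\item In height $1$, the link of $[jk]=(\{j,k\};jk)$ is empty, giving a new vertex. The link of $(\{k,l\};ij)$ is two points, giving the edge $a_{ij}$. All other links are points.
\item In height $2$, the link of $(\{k\};lj,jk)$ is an edge together with an isolated point. This gives an edge $c_{ljk}$ from $\hat\imath$ to $[jk]$, which pushes two particles along the path $ljk$. All other links are contractible.
\item In height $3$, the link is a cone if $\tau$ has a repeated edge, and a disc if $\tau$ is a tripod. It is homotopy equivalent to $S^1$ if $\tau$ is a path, and to $S^1\vee S^1$ if $\tau$ is a triangle.
\end{itemize}
Thus we obtain a $2$--complex, each of whose $2$--cells comes from a subcomplex $S_3(\Lambda,V(\Lambda))$ with $\Lambda$ a Hamiltonian path or a triangle. These subcomplexes contain the whole descending link of each of their vertices, so the attaching maps can be found inside them.

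For the path $ijkl$, the subcomplex is contractible and contributes one $2$--cell. The edges it contributes contain exactly one cycle, so the $2$--cell gives the relation
\[c_{lkj}\,c_{ijk}^{-1}=a_{ij}a_{jk}a_{kl}.\]
For the triangle $jkl$, the subcomplex is homotopy equivalent to a circle. Each of the three loops formed by its edges rotates the particles by one step. Up to homotopy, we may therefore replace its $2$--cells by a new loop $\rho_{jkl}$ and three triangles, which give the relation $c_{ljk}\,c_{lkj}^{-1}=\rho_{jkl}$ and its cyclic permutations.

Now the vertex $[jk]$ meets the four edges $c_{ljk},c_{lkj},c_{ijk},c_{ikj}$. Two triangles and two pentagons are arranged around it in a disc, and this disc is the required octagon.
\end{proof}

\begin{prop}\label{prop:K4}
The group $B_3(K_4)$ is a cusped lattice.
\end{prop}

\begin{proof}
Each unoriented Hamiltonian path $ijkl$ of $K_4$ occurs exactly once, as $a_{ij}a_{jk}a_{kl}$, in the boundaries of the octagons. We name the six sides that meet along $a_{ij}$ by the six such paths containing $ij$.

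The link of $\hat\imath$ has vertices $j,k,l$, for the edges $a_{ij},a_{ik},a_{il}$. It also has two \emph{poles} $(jkl)$ and $(jlk)$, which are the terminal ends of $\rho_{jkl}$ and $\rho_{jlk}$. The path $ijkl$ gives an edge from $(jkl)$ to $j$, and the paths $jikl$ and $kijl$ give two edges from $j$ to $k$. So the link is a triangular bipyramid with a doubled equator. Embed it in $S^2$ with $jikl$ on the side of the pole $(jkl)$. This rule is invariant under the symmetric group $S_4$.

The resulting cyclic order along $a_{ij}$ at $\hat\imath$ is
\[(ijkl,\ jikl,\ kijl,\ ijlk,\ jilk,\ lijk).\]
Exchanging $i$ and $j$ gives the order at $\hat\jmath$, namely
\[(jikl,\ ijkl,\ lijk,\ jilk,\ ijlk,\ kijl),\]
which is its reverse. Only three sides meet along each loop, so the embeddings are compatible. By symmetry, $\omega$ takes the same value on all four loops, and the same value on all four triangles $a_{ij}a_{jk}a_{ki}$. Modulo $2$, the boundary of an octagon is the sum of two loops and two triangles. Lemma \ref{lem:thicken} therefore gives a compact $3$--manifold $M\simeq O$, to which the symmetries of $K_4$ extend. It is aspherical by Lemma \ref{lem:octagons}, and $\chi(M)=4-10+6=0$.

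Let $A_i\cong\Z^2$ be the subgroup given by two particles on a small tripod at $i$ and one particle on the triangle $jkl$. The graph $K_4$ has no two disjoint cycles. By Lemma \ref{lem:flats}, it follows that $B_3(K_4)$ contains no $\Z^3$, and that every $\Z^2$ subgroup is conjugate into some $A_i$.

The boundary of $M$ is non-empty and consists of tori or Klein bottles. These are incompressible, since $M$ is aspherical and $\pi_1(M)$ contains $F_2$. Hence some $A_i$ has a finite-index subgroup conjugate into a boundary subgroup. By symmetry this holds for every $A_i$, and Lemma \ref{lem:geometrize} applies.
\end{proof}

\section{Applications}

\subsection{\textit{Hyperbolic graph braid groups that are 3--manifold groups}}\label{sec:hyp}

A non-planar link prevents a given complex from embedding in a $3$--manifold. To rule out its fundamental group, we need to see the link at infinity.

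\begin{lem}[Links at infinity]\label{lem:link}
Let $X$ be a compact non-positively curved square complex with hyperbolic fundamental group, and let $L$ be the link of a vertex $o$. Suppose we are given:
\begin{itemize}
\item for each vertex $s$ of $L$, a locally geodesic ray $\gamma_s$ in $X^{(1)}$ leaving $o$ in the direction $s$;
\item for each edge $st$ of $L$, a locally convex subcomplex that is a closed surface and contains $\gamma_s$, $\gamma_t$, and the corner $st$.
\end{itemize}
If the boundary of $\pi_1(X)$ embeds in $S^2$, then $L$ is planar.
\end{lem}

\begin{proof}
Lift everything to the universal cover $\widetilde X$, based at a lift of $o$. Each point of $\partial\widetilde X$ is the endpoint of a unique geodesic ray from $o$, and two rays from $o$ that separate never meet again.

The surface for $st$ lifts to a convex plane $P$, whose boundary at infinity is a circle. The line $\gamma_s\cup\gamma_t$ divides $P$ into two open sides. Every other ray from $o$ in $P$ enters one of these sides and stays there, and nearby rays enter the same side. Both sides are entered, since geodesics in $P$ extend to rays. The two sides therefore correspond to the two arcs of $\partial P$ between $\gamma_s(\infty)$ and $\gamma_t(\infty)$.

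Let $I_{st}$ be the closed arc corresponding to the side that contains the corner $st$. Every ray from $o$ to a point of $I_{st}$ has its initial direction in the closed edge $st$ of $L$. Thus disjoint edges of $L$ give disjoint arcs. If $\partial\widetilde X$ embeds in $S^2$, a small perturbation of these arcs is a drawing of $L$ in which disjoint edges do not cross. By the Hanani--Tutte theorem \cite{Tutte}, $L$ is planar.
\end{proof}

\begin{prop}\label{prop:nonplanar}
The boundaries of $B_2(K_{3,5})$ and $B_3(K_{2,6})$ do not embed in $S^2$.
\end{prop}

\begin{proof}
The graph $\mathrm{Cr}_5$ is bipartite with $10$ vertices and $20>2\cdot10-4$ edges, so it is not planar. We apply Lemma \ref{lem:link} with $L=\mathrm{Cr}_5$ in both cases.

Let the vertex classes of $K_{3,5}$ be $\{a,b,c\}$ and $\{1,\dots,5\}$. At the vertex $o=\{a,b\}$ of $UC_2(K_{3,5})$, the moves $a\to i$ and $b\to j$ span a square exactly when $i\neq j$. So the link is $\mathrm{Cr}_5$. Two particles on the tripod at $i$ form a locally convex circle, which passes through $o$ in the directions $a\to i$ and $b\to i$. Let the rays run around these circles. For the corner between $a\to i$ and $b\to j$, choose a third index $k$. The subgraph $K_{3,3}$ spanned by $a,b,c,i,j,k$ gives the required closed surface.

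In $Y_6$, take $o=1$, and let the rays run around the closed local geodesics $u_{1i}v_{i1}$. For the corner between $u_{1i}$ and $v_{1j}$, choose a further index $k$ and take the copy of $Y_4$ on the vertices $1,i,j,k$. In the square structure, each of its links is a cycle that is an induced subgraph of the corresponding link of $Y_6$. So it is a locally convex closed surface.
\end{proof}

\begin{thm}\label{thm:hyp}
If $B_n(\Gamma)$ is hyperbolic, then the four conditions of Theorem \ref{thmi:hyp} are equivalent.
\end{thm}

\begin{proof}
Clearly (1) implies (2). By geometrization, a hyperbolic group that is the fundamental group of a compact $3$--manifold has a finite-index subgroup isomorphic to a convex cocompact Kleinian group. Its boundary is then a limit set in $S^2$. Hyperbolicity and the boundary are quasi-isometry invariants, so (2) implies (3).

If (4) fails, then $B_2(K_{3,5})$ or $B_3(K_{2,6})$ is the fundamental group of a locally convex subcomplex, and hence is a quasiconvex subgroup of $B_n(\Gamma)$. Its boundary embeds in that of $B_n(\Gamma)$, so (3) fails by Proposition \ref{prop:nonplanar}.

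Finally, assume (4). Free groups are fundamental groups of handlebodies, and a free factor can be added by attaching $1$--handles. By Theorem \ref{thm:structure}, it suffices to consider
\[B_2(K_5),\quad B_2(K_{3,3}),\quad B_3(K_{2,4}),\quad B_3(K_{2,5}),\quad B_2(K_{3,4}).\]
The first three are surface groups, and the fourth is covered by Proposition \ref{prop:K25}. The graph $K_{3,4}$ is a subgraph of $K_{3,3,1}$. By Proposition \ref{prop:petersen}, $UC_2(K_{3,4})$ is therefore a subcomplex of a $3$--manifold, and we take a regular neighborhood.
\end{proof}

\subsection{\textit{Closed aspherical manifolds}}\label{sec:closed}

To exclude manifolds of higher dimension, we find two hyperplanes that cross in a single point.

\begin{lem}\label{lem:H2}
Let $G=B_n(\Gamma)$. If $G$ has cohomological dimension at least $3$, then $H^2(G;\Z G)\neq0$.
\end{lem}

\begin{proof}
We have $n\geq3$, and $G$ is not hyperbolic by Theorem \ref{thm:structure}. Suppress the vertices of valence $2$. By Theorem \ref{thm:genevois} and connectedness, there is an edge $e$ joining distinct essential vertices $u$ and $v$. If $n=3$, we may choose it so that $u$ lies on a cycle $C$ that avoids $v$.

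Choose three half-edges at $v$, one of them on $e$. Let $\gamma_v$ be the closed path of length six in which two particles are exchanged using these half-edges. If $n\geq4$, define $\gamma_u$ in the same way, and leave the other $n-4$ particles on $e$. If $n=3$, let $\gamma_u$ move one particle around $C$.

This defines a map from the torus $\gamma_u\times\gamma_v$ to $S_n(\Gamma)$. Consecutive edges of one factor never span a square, because they compete for the same vertex or for the same particle. The map is therefore a local isometry, and it lifts to a flat plane in the universal cover.

This plane contains a square in which one particle moves at $u$, one moves at $v$, and all others lie on $e$. No third move can be made at the same time, so this square is not a face of any $3$--cube. Its indicator function is thus a compactly supported cocycle. It takes the value $\pm1$ on the plane, which is a locally finite cycle. Hence it represents a non-zero class in $H^2(G;\Z G)$.
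\end{proof}

\begin{thm}\label{thm:closed}
If $B_n(\Gamma)$ is the fundamental group of a closed aspherical manifold of dimension $d\geq2$, then $d=2$ and, up to homeomorphism, $(n,\Gamma)$ is $(2,K_5)$, $(2,K_{3,3})$, or $(3,K_{2,4})$. All three cases occur.
\end{thm}

\begin{proof}
For such a group $G$, we have $H^i(G;\Z G)=0$ when $i\neq d$. So $d=2$ by Lemma \ref{lem:H2}. A non-hyperbolic graph braid group contains $F_2$, by Theorem \ref{thm:genevois} and Lemma \ref{lem:small}. The surface is therefore not a torus or a Klein bottle, and $G$ is hyperbolic.

Since $G$ is not free and not a non-trivial free product, $\Gamma$ is homeomorphic to one of the graphs $\Lambda$ in Theorem \ref{thm:structure}. For $p\geq4$ and $m\geq5$, the aspherical $2$--complexes $UC_2(K_{3,p})$ and $Y_m$ contain more than one closed surface. In those cases $H_2(G;\Z/2)$ has dimension at least $2$, which is impossible. This leaves the three known surface groups.
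\end{proof}

\subsection{\textit{Hyperbolic manifolds of finite volume}}\label{sec:lattice}

It remains to show that Section \ref{sec:examples} contains every cusped lattice. We start with two particles, where Theorem \ref{thm:cut} turns (L3) into conditions on the graph.

\begin{lem}\label{lem:constraints}
Suppose $B_2(\Gamma)$ is a cusped lattice and $\Gamma$ has no vertices of valence $2$. Then $\Gamma$ is simple, all weights are positive, $r\geq5$, and the following hold.
\begin{enumerate}
\item Every cycle has weight at least $r$.
\item $\Gamma$ consists of two disjoint cycles $C_1,C_2$, each of weight $r$, and $r$ edges joining them.
\item $\sum x_v^2=r^2-3r$.
\item $x_u+x_v\leq r-2$ for every edge $uv$.
\end{enumerate}
\end{lem}

\begin{proof}
By (L1) and Theorem \ref{thm:genevois}, $\Gamma$ has disjoint cycles $C_1$ and $C_2$. Let $\Gamma_0$ be obtained by removing pendant trees and suppressing vertices of valence $2$. It has the same value of $r$, and its weights are positive. For now we compute weights in $\Gamma_0$.

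For any cycle $C$, each component of $\Gamma_0-C$ has cyclic fundamental group, by (L1) and \eqref{eq:product}. So $x(C)\geq r$ by \eqref{eq:weights}. It follows that $C_1$ and $C_2$ have weight $r$ and contain all vertices. It also follows that no other edge has both ends on the same $C_i$. This proves (1) and (2) for $\Gamma_0$.

By (L2) and \eqref{eq:chi2}, we have $r(r-1)/2\geq\sum x_v=2r$, so $r\geq5$.

Suppose $\Gamma$ has a pendant tree. It is attached at a vertex of some cycle. Subdivide to make $\Gamma$ simple, and let $e$ be an edge of that cycle at that vertex. Then some component of $\Gamma\sm e$ is a tree, so Theorem \ref{thm:cut} gives an HNN splitting over the trivial group. This contradicts (L3), and hence $\Gamma=\Gamma_0$.

If $\Gamma$ has a loop or a double edge, subdivide it into a triangle with a vertex $z$ of valence $2$, and make the rest of the graph simple. Let $e$ be the side opposite $z$. Then $\{z\}$ is a component of $\Gamma\sm e$, and we reach the same contradiction. So $\Gamma$ is simple.

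Statement (3) is (L2). Finally, every edge $e$ is non-separating. By Theorem \ref{thm:cut} and (L3), each component of $\Gamma\sm e$ has negative Euler characteristic. Now (4) follows from \eqref{eq:weights}.
\end{proof}

\begin{prop}\label{prop:two}
If $B_2(\Gamma)$ is a cusped lattice, then $\Gamma$ is homeomorphic to a graph in $\mathcal P$.
\end{prop}

\begin{proof}
We use (1)--(4) of Lemma \ref{lem:constraints} throughout. Call the edges joining $C_1$ to $C_2$ \emph{rungs}, so that the weight of a vertex is the number of rungs at it. Let $v$ be a vertex of maximal weight $x$, say on $C_1$. Call the $y=r-x$ rungs not at $v$ \emph{foreign}. By (4), $y\geq3$.

Suppose first that $x\geq3$. The rungs at $v$ divide $C_2$ into $x$ closed arcs, and each arc forms a cycle with $v$. By (1), at least $y-2$ foreign rungs end on each arc. Let $t$ be the number of foreign rungs that end on $C_2$ at a neighbor of $v$. Summing over the arcs gives
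\begin{equation}\label{eq:arcs}
x(y-2)\leq y+t\leq2y.
\end{equation}

If $y=3$, then the neighbors of $v$ have weight $1$ by (4). So $t=0$, $x=3$, and $r=6$. By (3), all other vertices have weight $1$. Then $C_1$ is a $4$--cycle and $C_2$ is a hexagon, on which the foreign rungs end at alternate vertices. Two foreign rungs with adjacent ends on $C_1$ lie in a cycle of weight $5$, contradicting (1). Hence $y\geq4$, and \eqref{eq:arcs} leaves
\[(x,y)\in\{(4,4),(3,4),(3,5),(3,6)\}.\]

If $(x,y)=(4,4)$, then $r=8$ and $t=4$. By (4), $C_2$ consists of four neighbors of $v$, each of weight $2$. By (3), $C_1$ consists of $v$ and two vertices of weight $2$. Deleting $v$ leaves a trivalent graph on six vertices, which has no triangle by (1). This is $K_{3,3}$, so $\Gamma=K_{3,3,1}$.

In all remaining cases the weights are at most $3$. Let $n_s$ be the number of vertices of weight $s$. From $\sum x_v=2r$ and (3), we obtain
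\begin{equation}\label{eq:counts}
3n_3+n_2=\tfrac12r(r-5),\qquad n_2+n_1=\tfrac12r(9-r).
\end{equation}

\emph{Case $x=3$, $r=9$.} There are six vertices of valence $5$, so $\Gamma=K_6$.

\emph{Case $x=3$, $r=8$.} Here $(n_3,n_2,n_1)$ is $(4,0,4)$ or $(3,3,1)$, and $t\geq4$. In the first case, the three neighbors of $v$ on $C_2$ carry $2$, $2$, and $0$ foreign rungs. Each of the two arcs at the last of these needs another foreign rung in its interior, which is impossible as $y=5$. In the second case there are seven vertices. The vertex of weight $1$ lies in no triangle, so its three neighbors are pairwise non-adjacent. They must be the vertices of valence $4$, and each is joined to all four of the other vertices. The vertices of valence $5$ then form a triangle, and $\Gamma=P_7$.

\emph{Case $x=3$, $r=7$.} The neighbors of $v$ have weight at most $2$ and $t\geq2$, so $n_2\geq2$. Hence $(n_3,n_2,n_1)=(1,4,3)$, and every triangle consists of $v$ and two vertices of weight $2$. The vertex $v$ has five neighbors and two non-neighbors $m_1,m_2$. A neighbor of weight $1$ lies in no triangle, so it is joined to $m_1$ and $m_2$. Two such neighbors would give a $4$--cycle of weight at most $6$. So there is exactly one, say $w$, and $m_1,m_2$ have weight $1$. By (1), they are non-adjacent and have no common neighbor other than $w$. Thus they are joined to disjoint pairs of non-adjacent vertices of weight $2$. These four vertices form a $4$--cycle, and $\Gamma=P_8$.

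\emph{Case $x\leq2$.} By \eqref{eq:counts}, $n_1=r(7-r)$, so $r\leq7$. If $r=7$, all weights are even, contradicting $x(C_1)=7$. If $r=5$, then $\Gamma$ is trivalent with ten vertices and girth at least $5$, so it is the Petersen graph.

If $r=6$, then $n_2=3$ and $n_1=6$. Let $L$ be the subgraph induced by the vertices of weight $1$, and let $d_w$ be the valence of $w$ in $L$. If $d_w=3$, then no cycle of length at most $4$ passes through $w$. This would require ten vertices, so $d_w\leq2$. By (1), the neighbors in $L$ of a vertex $h$ of weight $2$ are pairwise at distance at least $3$ in $L$. So the sum of $1+d_w$ over these neighbors is at most $6$. Summing over $h$ gives
\[\sum_{w\in L}(3-d_w)(1+d_w)\leq18.\]
Each of the six terms is at least $3$, so each equals $3$ and $d_w\in\{0,2\}$. Not all $d_w$ are zero, since the vertices of weight $2$ have total valence $12<18$. Thus $L$ contains a cycle, and by (1) it is a hexagon. Each vertex of weight $2$ is joined to two opposite vertices of $L$ and to the other two vertices of weight $2$. Hence $\Gamma=P_9$.
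\end{proof}

\begin{prop}\label{prop:three}
If $n\geq3$ and $B_n(\Gamma)$ is a cusped lattice, then $n=3$ and $\Gamma$ is homeomorphic to $K_4$.
\end{prop}

\begin{proof}
We apply (L1) by means of \eqref{eq:product} and Lemma \ref{lem:small}. By Theorem \ref{thm:genevois}, there are at least two essential vertices. If $n\geq5$, tripods at two of them give $\Z\times F_3$.

If $n=4$, then for each essential vertex $u$, every component of $\Gamma-u$ is a segment or a tripod. So there are exactly two essential vertices, both trivalent and without loops. They are joined by one, two, or three arcs. By \eqref{eq:gal}, the Euler characteristic is $-10$, $-5$, or $-1$, contradicting (L2).

Let $n=3$. For each cycle $C$, every component of $\Gamma-C$ is a segment or a tripod. In particular, there are no two disjoint cycles. It follows that any pendant tree is attached at a vertex $v$ of a cycle. Subdivide sufficiently, and let $e$ be an edge of this cycle at $v$. Then $\Gamma\sm e$ has a component that is a segment or a tripod. Placing two particles on it gives a cyclic edge group in Theorem \ref{thm:cut}, contradicting (L3). We may therefore assume that all vertices are essential.

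By Theorem \ref{thm:genevois}, some vertex $w$ is disjoint from a cycle. Then $w$ is trivalent, and by (L1) the graph $\Gamma-w$ contains no other cycle. So $\pi_1(\Gamma)$ has rank at most $3$, that is, $r\leq2$. The possible valence sequences are $(3,3)$, $(5,3)$, $(4,3,3)$, and $(3,3,3,3)$. By \eqref{eq:gal}, the corresponding values of $\chi(B_3(\Gamma))$ are $-2$, $-8$, $-2$, and $0$.

Thus $\Gamma$ is trivalent with four vertices. A loop or double edge would be a cycle of weight at most $r$, and by \eqref{eq:weights} its complement would contain a cycle. So $\Gamma$ is simple, and $\Gamma=K_4$.
\end{proof}

\begin{thm}\label{thm:lattice}
If $B_n(\Gamma)$ is the fundamental group of a complete finite-volume hyperbolic manifold of dimension $d\geq3$, then $d=3$ and the manifold has cusps. This occurs exactly when, up to homeomorphism, $n=2$ and $\Gamma\in\mathcal P$, or $n=3$ and $\Gamma=K_4$.
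\end{thm}

\begin{proof}
The manifold is not closed, by Theorem \ref{thm:closed}. Removing its cusps gives a compact manifold whose universal cover is contractible and has contractible boundary components. By Lefschetz duality, its fundamental group $G$ has cohomological dimension $d-1$, and $H^i(G;\Z G)=0$ for $i\neq d-1$. Lemma \ref{lem:H2} gives $d=3$. Propositions \ref{prop:two} and \ref{prop:three} show that only the listed cases are possible, and Propositions \ref{prop:petersen} and \ref{prop:K4} show that they all occur.
\end{proof}

\section{Open Questions}\label{sec:questions}

If $n\geq6$ and $\Gamma$ has two essential vertices, then $B_n(\Gamma)$ contains $F_3\times F_3$. This group is incoherent, so $B_n(\Gamma)$ is not a $3$--manifold group. For smaller $n$, our results do not cover manifolds with Seifert fibered pieces, or cusped hyperbolic manifolds of infinite volume.

\begin{question}
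Which non-hyperbolic groups $B_n(\Gamma)$ with $2\leq n\leq5$ are $3$--manifold groups?
\end{question}

The hyperbolic structures in Theorem \ref{thm:lattice} come from geometrization, and we have not described them explicitly.

\begin{question}
What are the volumes of the seven manifolds? Which of them are arithmetic, and which are commensurable with one another?
\end{question}

{\small
\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{Abrams} A. Abrams, \emph{Configuration spaces and braid groups of graphs}, Ph.D. thesis, University of California, Berkeley (2000).

\bibitem{AnOh} B. H. An and S. Oh, Cubical structures and the large-scale geometry of graph braid groups, arXiv:2602.15636.

\bibitem{Appiah} B. Appiah et al., The algebraic structure of hyperbolic graph braid groups, \emph{Internat. J. Algebra Comput.} (2025).

\bibitem{AFW} M. Aschenbrenner, S. Friedl and H. Wilton, \emph{3--Manifold Groups}, European Mathematical Society (2015).

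\bibitem{Berlyne} D. Berlyne, Graph of groups decompositions of graph braid groups, \emph{Internat. J. Algebra Comput.} \textbf{33} (2023), arXiv:2209.03860.

\bibitem{BestvinaBrady} M. Bestvina and N. Brady, Morse theory and finiteness properties of groups, \emph{Invent. Math.} \textbf{129} (1997), 445--470.

\bibitem{FarleySabalka} D. Farley and L. Sabalka, Discrete Morse theory and graph braid groups, \emph{Algebr. Geom. Topol.} \textbf{5} (2005), 1075--1109.

\bibitem{Gal} \'S. R. Gal, Euler characteristic of the configuration space of a complex, \emph{Colloq. Math.} \textbf{89} (2001), 61--67.

\bibitem{Genevois} A. Genevois, Negative curvature in graph braid groups, \emph{Internat. J. Algebra Comput.} \textbf{31} (2021), 81--116.

\bibitem{JainVo} S. Jain and H. Vo, Manifold models for hyperbolic graph braid groups on three strands, arXiv:2603.07807.

\bibitem{KoPark} K. H. Ko and H. W. Park, Characteristics of graph braid groups, \emph{Discrete Comput. Geom.} \textbf{48} (2012), 915--963.

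\bibitem{Lovasz} L. Lov\'asz, On graphs not containing independent circuits (in Hungarian), \emph{Mat. Lapok} \textbf{16} (1965), 289--299.

\bibitem{Melikhov} S. A. Melikhov, Combinatorics of embeddings, arXiv:1103.5457.

\bibitem{MurrayWilcher} J. Murray and Z. Wilcher, Locally Euclidean discretized graph configuration spaces, arXiv:2607.08810.

\bibitem{Neuwirth} L. Neuwirth, An algorithm for the construction of 3--manifolds from 2--complexes, \emph{Proc. Cambridge Philos. Soc.} \textbf{64} (1968), 603--613.

\bibitem{Swiatkowski} J. \'Swi\k{a}tkowski, Estimates for homological dimension of configuration spaces of graphs, \emph{Colloq. Math.} \textbf{89} (2001), 69--79.

\bibitem{Tutte} W. T. Tutte, Toward a theory of crossing numbers, \emph{J. Combin. Theory} \textbf{8} (1970), 45--53.

\bibitem{WiseWoodhouse} D. T. Wise and D. J. Woodhouse, A cubical flat torus theorem and the bounded packing property, \emph{Israel J. Math.} \textbf{217} (2017), 263--281.

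\end{thebibliography}}
\end{document}
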